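\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bernstein theorem over convex domains]{Bernstein theorem for anisotropic minimal graphs with free boundary over convex domains}
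\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Wei, Xia and Zhang recently showed that anisotropic minimal graphs over $\R^3_+$ with free boundary are flat. We prove this over every convex domain in $\R^3$, with no regularity assumption on the boundary. More generally, we prove it in all dimensions for convex domains whose volume growth exponent is at most $3$. The exponent is optimal even for the area functional: for each $\ep>0$ we construct a non-flat free boundary minimal graph over a smooth convex domain in $\R^4$ of volume growth $O(R^{3+\ep})$. We also obtain a gradient estimate and a Liouville theorem on arbitrary convex domains.

\medskip
\noindent{\bf MSC 2020:} 53A10, 35J93, 35J25.\\
{\bf Keywords:} Anisotropic minimal graph, free boundary, convex domain, Bernstein theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\ge2$ and a smooth, uniformly elliptic integrand $F$ on $\R^{n+1}$. Thus $F$ is positively one-homogeneous, and away from the origin it is smooth and positive with $\bar D^2(F^2)>0$. It need not be even. Put $f(p)=F(-p,1)$ for $p\in\R^n$. On a convex domain $\Om\subset\R^n$ with outer unit normal $\bar N$, we study the anisotropic minimal surface equation with free boundary condition,
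\begin{equation}\label{eq:main}
\dv Df(Du)=0\ \text{ in }\Om,\qquad Df(Du)\cdot\bar N=0\ \text{ on }\p\Om .
\end{equation}
Since $\p\Om$ may be singular, we read \eqref{eq:main} weakly. A \emph{solution} is a function $u\in C^2(\Om)$ with
\begin{equation}\label{eq:weak}
\int_\Om Df(Du)\cdot D\zeta\,dx=0\qquad\text{for all }\zeta\in C^1_c(\R^n).
\end{equation}
As $Df$ is bounded, this needs no assumption on $u$ near $\p\Om$. It includes all functions that satisfy \eqref{eq:main} classically outside a closed $\cH^{n-1}$-null subset of $\p\Om$. We write
\[
\Om_r(x)=\Om\cap B^n_r(x),\qquad v_x(r)=|\Om_r(x)|.
\]

For $\Om=\R^n$, all solutions are affine if $n=2$ (Jenkins \cite{Jen61}) or $n=3$ (Simon \cite{Sim77}). Mooney--Yang \cite{MY24} found integrands for which this fails when $n\ge4$. For $\Om=\R^n_+$, Wang--Wei--Xia--Zhang proved a gradient estimate and a Liouville theorem in \cite{WWXZa}, and the Bernstein theorem for $n=3$ in \cite[Theorem 1.3]{WWXZb}. On general convex domains, Bernstein theorems are known for affine Dirichlet data \cite{EW22,DMYZ}. Our first result replaces the half-space in \cite{WWXZb} by an arbitrary convex domain.

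\begin{theorem}\label{thm:3d}
Let $\Om\subset\R^3$ be any convex domain. Then every solution of \eqref{eq:main} is affine.
\end{theorem}

The dimension enters only through volume growth. Theorem \ref{thm:3d} is the case $n=3$ of the following statement.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $\Om\subset\R^n$ be a convex domain and $x\in\Om$. If \eqref{eq:main} has a non-affine solution, then there are $\ep,c>0$ such that
\begin{equation}\label{eq:growth}
v_x(R)\ge c\,(R/r)^{3+\ep}\,v_x(r)\qquad\text{for all }R\ge r\ge1 .
\end{equation}
In particular, every solution is affine if
\[
\liminf_{R\to\infty}\frac{\log v_x(R)}{\log R}\le3 .
\]
\end{theorem}

For example, the Bernstein theorem holds on the paraboloid $\{x_1>x_2^2+\dots+x_n^2\}$ for $n\le5$. The exponent $3$ cannot be raised, even for the area functional.

\begin{theorem}\label{thm:sharp}
For every $\ep>0$ there are a smooth, strictly convex domain $\Om\subset\R^4$ with $|\Om\cap B^4_R|=O(R^{3+\ep})$ and a non-affine $u\in C^\infty(\overline\Om)$ such that
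\[
\dv\frac{Du}{\sqrt{1+|Du|^2}}=0\ \text{ in }\Om,\qquad Du\cdot\bar N=0\ \text{ on }\p\Om .
\]
\end{theorem}

Products with bounded convex sets give such examples for all $n\ge4$. We do not decide whether they exist for every prescribed $F$. Related four-dimensional phenomena are the entire minimal graphs of Ding--Jost--Xin \cite{DJX16} over manifolds of non-negative Ricci curvature and Euclidean volume growth, and the stability of axial hyperplanes in wide circular cones \cite{LV25}.

The proofs use the following extension of the estimates of Bombieri--De Giorgi--Miranda \cite{BDM69}, Simon \cite{Sim76} and Wang--Wei--Xia--Zhang \cite{WWXZa}. Its constant does not depend on $\Om$.

\begin{theorem}\label{thm:liouville}
Let $u$ be a solution of \eqref{eq:main} on a convex domain $\Om\subset\R^n$. Then $u$ is locally Lipschitz on $\overline\Om$, and for $x\in\Om$ and $r>0$,
\begin{equation}\label{eq:grad}
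|Du(x)|\le\exp\Big[C(n,F)\Big(1+\frac{\sup_{\Om_r(x)}u-u(x)}{r}\Big)\Big].
\end{equation}
If $\liminf_{r\to\infty}r^{-1}\sup_{\Om_r(x)}u<\infty$, then $u$ is affine.
\end{theorem}

Capillary graphs over half-spaces were studied in \cite{ELZ26,WZ26,WWXZb}. Applying Theorem \ref{thm:3d} to $f(p)=\sqrt{1+|p|^2}-q\cdot p$, we can allow several faces with different contact angles.

\begin{corollary}
Let $\Om\subset\R^3$ be a convex polyhedral domain whose open faces $\Gamma_i$ have outer normals $\bar N_i$. Suppose that $\cos\theta_i=q\cdot\bar N_i$ for some $q\in\R^3$ with $|q|<1$. If $u$ solves the minimal surface equation in $\Om$, is $C^1$ up to each $\Gamma_i$, and satisfies $Du\cdot\bar N_i=\cos\theta_i\sqrt{1+|Du|^2}$ there, then $u$ is affine.
\end{corollary}

The condition on the angles says exactly that some affine function satisfies these boundary conditions.

\begin{remark}\label{rem:convex}
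Convexity cannot be dropped, even for $n=2$. Rotate a vertical catenoid about the $x_2$-axis by a small angle. Its upper end is the graph of a function $u$ with $u_1\to c\ne0$ and $u_2=O(|x_2|/|x|^2)$ at infinity. For large $A$, the integral curve of $Du$ through $(0,A)$ is therefore an entire graph of slope $O(1/A)$ within bounded distance of $\{x_2=A\}$. On the region above it, $u$ is a non-affine solution of \eqref{eq:main} for the area functional. This example and Theorem \ref{thm:sharp} show that a Bernstein statement for area on general unbounded $C^2$ domains with $2\le n\le6$, as in \cite[Appendix B]{WWZ25}, requires a further hypothesis on the domain.
\end{remark}

\subsection{Idea of the proof}

The proofs in \cite{Sim77,WWXZb} blow down the graph and apply partial regularity for minimizers \cite{SSA77,DPM15}. In our setting the blown-down domain is a convex cone, possibly of lower dimension, and that theory does not apply at its singular boundary points. We therefore work only on the original graph $M$. For $\Om=\R^3$ this gives a proof of Simon's theorem that does not use \cite{SSA77}.

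For $Y\in M$, let $\tau(Y)$ be the largest radius of a pair of Wulff balls which touch $M$ at $Y$ from opposite sides and have their centers in $\overline\Om\times\R$. Our main tool is a form of the stability inequality which reads, roughly,
\[
\cH^n\big(\{\tau<s\}\cap\{\eta=1\}\big)\le Cs^2\int_M|\bar D\eta|^2 .
\]
It accounts for the curvature of both $M$ and $\p\Om$, but does not differentiate $\p\Om$. By Theorem \ref{thm:liouville}, a non-affine graph runs far up and far down near a vertical line, and we follow Simon in looking along this line. Under cubic volume growth the line has zero capacity. This produces one point high above and one far below at which $\tau$ is very large. Monotonicity of the subgraph then traps $M$ near a single hyperplane, and a De Giorgi iteration shows that $M$ is flat.

The iteration needs a Sobolev-type inequality on $M$ that is uniform for thin domains. We obtain it by filling in boundaries. For entire graphs this idea appears in \cite{BG72} and, in the anisotropic case, in \cite{Yan26}.

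For Theorem \ref{thm:sharp} we solve mixed boundary problems, normalized so that the graphs stay close to a vertical hyperplane at all scales. A Harnack inequality then prevents the limit from taking infinite values.

\medskip
\noindent\emph{Organization.} Section \ref{sec:prelim} contains preliminaries. Section \ref{sec:mixed} treats a mixed boundary problem and proves \eqref{eq:grad}. Theorems \ref{thm:liouville}, \ref{thm:main} and \ref{thm:sharp} are completed in Sections \ref{sec:liouville}, \ref{sec:bernstein} and \ref{sec:example}, respectively.

\section{Preliminaries}\label{sec:prelim}

Points of $\R^{n+1}$ are written $X=(x,t)$, and $K=\Om\times\R$. The symbols $D,B^n_r$ refer to $\R^n$ and $\bar D,B_r$ to $\R^{n+1}$. Unless stated otherwise, $c,C>0$ depend only on $n$ and $F$, and $\simeq$ means equality up to such constants. For a subset $A$ of a graph, $|A|=\cH^n(A)$.

\subsection{Elliptic integrand}

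By strict convexity and Taylor's formula,
\begin{gather}
\bar DF(\xi)\cdot\xi'\le F(\xi'),\quad\text{with equality iff }\xi'\in[0,\infty)\xi,\label{eq:fenchel}\\
F(\lambda\xi+q)\le\bar DF(\xi)\cdot(\lambda\xi+q)+C|q|^2/\lambda\qquad\text{if }F(\xi)=1,\ \lambda>0,\ q\in\R^{n+1}.\label{eq:taylor}
\end{gather}
The dual integrand $F^o(X)=\max_{F(\xi)\le1}X\cdot\xi$ has the same properties. Moreover $F^o(\bar DF(\xi))=1$ and $\bar DF^o(\bar DF(\xi))=\xi/F(\xi)$, and likewise with $F$ and $F^o$ exchanged. The function $f$ is strictly convex, and (see \cite[Lemma 2.1]{WWXZb})
\[
f(p)\simeq\sqrt{1+|p|^2},\qquad|Df|\le C,\qquad D^2f(p)\simeq\frac1{\sqrt{1+|p|^2}}\Big(I-\frac{p\otimes p}{1+|p|^2}\Big).
\]
By homogeneity, $Df(p)\cdot p\ge f(p)-C$. Let $p_0$ be the minimum point of $f$ and put $\ell(x)=p_0\cdot x$.

For smooth $u$, let $M\subset K$ be its graph and $E=\{t<u(x)\}\subset K$ its subgraph. Let $\nu$ be the upward unit normal, $\nu_F=\bar DF(\nu)$, $h$ the second fundamental form, and $\na$ the gradient on $M$. We identify functions on $M$ with functions on $\Om$ and set
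\[
W_f=f(Du),\qquad b=Df(Du),\qquad a=D^2f(Du),\qquad Q=\tr\big((Db)^2\big)=\tr\big((aD^2u)^2\big).
\]
The bounds on $D^2f$ give
\begin{equation}\label{eq:forms}
W_f^2\,a(D\varphi,D\varphi)\,dx\simeq|\na\varphi|^2\,d\cH^n,\qquad Q\ge c|h|^2 .
\end{equation}
If $u$ is a solution on $\Om$, then $-u(-x)$ is a solution on $-\Om$. This symmetry exchanges the two sides of $M$.

\subsection{Convex domains}

For $X=(x,t)\in\overline K$, convexity gives $|K\cap B_r(X)|\simeq r\,v_x(r)$ and
\begin{equation}\label{eq:doubling}
v_x(r)\ge(r/R)^n\,v_x(R)\qquad(r\le R).
\end{equation}
If $\cD\subset\R^k$ is bounded, open and convex, $k\ge2$, and $g\in BV(\cD)$ has median $g_\cD$, then
\begin{equation}\label{eq:SP}
\Big(\fint_\cD|g-g_\cD|^{\frac k{k-1}}\Big)^{\frac{k-1}k}\le C(k)\operatorname{diam}(\cD)\,\frac{|Dg|(\cD)}{|\cD|}.
\end{equation}
For $B_1\subset\cD\subset B_k$ this is the usual Sobolev--Poincar\'e inequality. The general case follows by an affine change of variables, using John's lemma.

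The recession cone $\cC=\{e:\Om+[0,\infty)e\subset\Om\}$ is closed and convex. It contains every limit of $x_j/R_j$ with $x_j\in\overline\Om$ and $R_j\to\infty$. The space $\cL=(\cC\cap-\cC)\times\R$ consists of the translations that preserve $K$.

\subsection{Calibration and density estimates}

Here and in Sections \ref{sub:integral} and \ref{sub:iteration} we fix $X_0=(x_0,t_0)\in\overline K$ and $R>0$, and write $v=v_{x_0}(R)$ and $B_r=B_r(X_0)$. We assume that $u$ is smooth in $\Om_{8R}(x_0)$ and
\begin{equation}\label{eq:H}
\Big|\int_\Om b\cdot D\zeta\Big|\le\frac1R\int_\Om|\zeta|\qquad\text{for all }\zeta\in C^1_c(B^n_{8R}(x_0)).
\end{equation}
The field $Z(x,t)=\bar DF(\nu(x))$ is bounded and continuous in $K$, is independent of $t$, and has horizontal part $-b$. By strict approximation of $BV$ functions,
\begin{equation}\label{eq:calib}
\Big|\int_KZ\cdot\bar Dg\Big|\le\frac1R\int_K|g|
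\end{equation}
for all $g\in BV(K)$ vanishing outside a compact subset of $B^n_{8R}(x_0)\times\R$. For solutions of \eqref{eq:main} the left side is zero. Note that $\bar D\chi_E=-\nu\,\cH^n\llcorner M$ and $Z\cdot\nu=F(\nu)$ on $M$.

\begin{lemma}\label{lem:density}
Let $X=(x,t)\in\overline K$ and $B^n_{2r}(x)\subset B^n_{8R}(x_0)$. Then $|M\cap B_r(X)|\le Cv_x(r)$. If $X\in M$, then $|M\cap B_r(X)|\ge cv_x(r)$. Moreover, $u\in L^\infty\cap W^{1,1}(\Om_R(x_0))$.
\end{lemma}

\begin{proof}
Let $G$ be $E$ or $K\setminus E$, and let $\eta\ge0$ be a cutoff function. Taking $g=\eta\chi_G$ in \eqref{eq:calib} gives
\begin{equation}\label{eq:cacc}
\int_M\eta\le C\int_G\big(|\bar D\eta|+\eta/R\big).
\end{equation}
To see that this $g$ is admissible, first multiply $\eta$ by $\min\{1,(j\dist(x,\p\Om)-1)_+\}$. The gradients of these factors are locally bounded in $L^1$, so \eqref{eq:cacc} shows that $M$ has locally finite area up to $\p K$. The upper bound follows from \eqref{eq:cacc} and \eqref{eq:doubling}.

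Now let $X\in M$ and $\cD=K\cap B_r(X)$. Put $r_i=(1+2^{-i})r/2$ and $\alpha_i=|G\cap B_{r_i}(X)|/|\cD|$. If $\alpha_0<1/2$, then \eqref{eq:SP} for $\eta\chi_G$ and \eqref{eq:cacc} give $\alpha_{i+1}\le(C2^i\alpha_i)^{1+1/n}$. A small $\alpha_0$ would thus force $\alpha_i\to0$, which is impossible for $X\in M$. So both $E$ and $K\setminus E$ fill a fraction $c$ of $\cD$, and \eqref{eq:SP} gives the lower bound.

In particular, $|\{u>u(y)-R\}\cap\Om_{2R}(x_0)|\ge cv$ for each $y\in\Om_R(x_0)$. Since $u$ is finite, it is bounded above in $\Om_R(x_0)$, and similarly below. The area bound then gives $u\in W^{1,1}$.
\end{proof}

\section{The mixed boundary problem}\label{sec:mixed}

\subsection{Integral estimates}\label{sub:integral}

For $A\subset M$ of locally finite perimeter in $M$, write $\Per(A;\cD)=\cH^{n-1}(\p^*A\cap\cD)$, where $\p^*A$ is the reduced boundary in $M$. The part of $\overline A$ in $\p K$ is not counted. The next proof averages cones, as in \cite[4.2]{Fed69} and \cite{IL93}.

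\begin{lemma}\label{lem:fill}
Let $\cD=K\cap B_r(X)$, with $X$ and $r$ as in Lemma \ref{lem:density}. There is an integer-valued $g\in BV(\cD)$ with
\[
\big|\bar Dg+\nu\,\cH^n\llcorner A\big|(\cD)\le Cr\Per(A;\cD).
\]
\end{lemma}

\begin{proof}
For $P\in\cD\setminus M$, let $S_P$ be the current in $\cD$ obtained by pushing $\p[A]\times[1,\infty)$ forward under $(Y,\lambda)\mapsto P+\lambda(Y-P)$. By convexity, this map is proper over $\cD$ and only points $Y\in\cD$ contribute. The mass of $S_P$ is at most
\[
2r\int_{\p^*A\cap\cD}\int_1^\infty\lambda^{n-1}\chi_\cD\big(\lambda Y-(\lambda-1)P\big)\,d\lambda\,d\cH^{n-1}(Y).
\]
The mean of the characteristic function over $P\in\cD$ is at most $\min\{1,(\lambda-1)^{-n-1}\}$. So some $S_P$ has mass at most $Cr\Per(A;\cD)$. With the right orientation, $[A]+S_P$ is an integer rectifiable $n$-current without boundary in the convex set $\cD$. It is therefore the boundary of an integer-valued $BV$ function \cite[4.5.17]{Fed69}.
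\end{proof}

\begin{lemma}\label{lem:FK}
Let $\varphi$ be bounded and locally Lipschitz on $M$ and vanish outside $B_R$. If $\alpha=|\{\varphi\ne0\}|/v\le c$, then
\[
\int_M\varphi^2\le CR^2\alpha^{2/n}\int_M|\na\varphi|^2 .
\]
\end{lemma}

\begin{proof}
By the coarea formula for $\varphi^2$, it suffices to prove $|A|\le CR\alpha^{1/n}\Per(A;K)$ for $A\subset M\cap B_R$ with $|A|\le\alpha v$.

Let $\delta>0$ be a small constant, and put $r_A=2R(\alpha/\delta)^{1/n}$. We may assume $r_A\le R/10$. For a density point $Y=(y,u(y))$ of $A$, let $\theta(r)=|A\cap B_r(Y)|/v_y(r)$. Then $\theta(0+)=1$, and $\theta(r_A)\le\delta$ by \eqref{eq:doubling}. So there is $r\le r_A$ with $\theta(r)\le\delta<\theta(r/2)$.

Put $\cD=K\cap B_r(Y)$ and $\beta=r\Per(A;\cD)/v_y(r)$. Take $g$ from Lemma \ref{lem:fill}, normalized to have median $0$. Since $g$ is integer-valued, \eqref{eq:SP} gives
\[
\fint_\cD|g|\le\fint_\cD|g|^{1+1/n}\le C(\delta+\beta)^{1+1/n}.
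\]
Apply \eqref{eq:calib} to $\eta g$, where $\eta$ is a cutoff function in $B_r(Y)$ equal to $1$ on $B_{r/2}(Y)$. We get
\[
c\,\delta\,v_y(r)\le\int_A\eta F(\nu)\le C\big[\beta+(\delta+\beta)^{1+1/n}\big]v_y(r).
\]
For $\delta=\delta(n,F)$ small this forces $\beta\ge c\delta$. By Lemma \ref{lem:density},
\[
|A\cap B_{5r}(Y)|\le Cv_y(r)\le Cr_A\Per(A;B_r(Y)).
\]
Vitali's covering lemma finishes the proof.
\end{proof}

\subsection{De Giorgi-type iteration}\label{sub:iteration}

Cutoff functions $\eta$ are always functions on $\R^{n+1}$ and need not vanish on $\p K$.

\begin{lemma}\label{lem:DG}
Let $w$ be locally Lipschitz on $M\cap B_R$. Suppose that, for some $\Gamma\ge1$,
\begin{equation}\label{eq:DG}
\int_{M\cap\{w>k'\}}\eta^2|\na w|^2\le\frac\Gamma{k'-k}\int_{M\cap\{w>k\}}|\bar D\eta|^2
\end{equation}
for all $0\le k<k'\le1$ and $\eta\in C^1_c(B_R)$. There is $\ep_\Gamma=\ep_\Gamma(n,F,\Gamma)>0$ such that $|\{w>0\}\cap B_R|\le\ep_\Gamma v$ implies $w\le1$ on $M\cap B_{R/2}$.
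\end{lemma}

\begin{proof}
Put $k_i=1-2^{-i}$, $R_i=(1+2^{-i})R/2$ and $\alpha_i=|\{w>k_i\}\cap B_{R_i}|/v$. Let $k'=(k_i+k_{i+1})/2$, and let $\eta$ be a cutoff function in $B_{R_i}$ equal to $1$ on $B_{R_{i+1}}$. Apply Lemma \ref{lem:FK} to $\varphi=\eta\min\{1,2^{i+2}(w-k')_+\}$. With \eqref{eq:DG} this gives $\alpha_{i+1}\le C\Gamma\,32^i\alpha_i^{1+2/n}$. Hence $\alpha_i\to0$ if $\alpha_0$ is small.
\end{proof}

We will usually verify \eqref{eq:DG} as follows. Let $\cA$ be a symmetric form on $TM$ comparable to the metric, and suppose that
\begin{equation}\label{eq:logsub}
\int_M\cA(\na w,\na\zeta)+\zeta\,\cA(\na w,\na w)\le0\qquad\text{for all test functions }\zeta\ge0.
\end{equation}
Take $\zeta=\eta^2\beta(w)$, with $\beta$ non-decreasing and tending to $\chi_{(k,\infty)}$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:log}
\int_{M\cap\{w>k\}}\eta^2|\na w|^2\le C\int_{M\cap\{w>k\}}|\bar D\eta|^2\qquad(-\infty\le k<\infty),
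\end{equation}
where $C$ depends only on the ellipticity of $\cA$. So Lemma \ref{lem:DG} applies to $w-k$ for every $k\in\R$.

Suppose that $\p\Om$ is smooth, $u$ is smooth up to $\p\Om$, and $b\cdot\bar N=0$ there. Since $aDW_f=(b\cdot D)b$, we have
\begin{equation}\label{eq:bochner}
\dv(aDW_f)=Q+b\cdot D(\dv b),\qquad aDW_f\cdot\bar N=-b\cdot D_b\bar N\le0\ \text{ on }\p\Om .
\end{equation}
The boundary inequality uses convexity; on a half-space it is an identity \cite{WWXZa}. The next lemma follows the integral method of \cite{BDM69,Sim76,WWXZa}.

\begin{lemma}\label{lem:apriori}
In this smooth situation, let $x_0\in\Om$. Assume that in $\Om_{8R}(x_0)$ we have $\dv b=\ep(u-\ell)$ with $\ep\ge0$, and $|\dv b|\le1/R$. Then
\begin{equation}\label{eq:A}
\int_\Om a(DW_f,D\zeta)+Q\zeta\le0
\end{equation}
for all Lipschitz $\zeta\ge0$ compactly supported in $B^n_{8R}(x_0)$. Moreover, $\log W_f(x_0)\le C(1+\Lambda)$, where $\Lambda=(\sup_{\Om_{2R}(x_0)}u-u(x_0))/R$.
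\end{lemma}

\begin{proof}
Convexity of $f$ gives $b\cdot(Du-p_0)\ge0$, so \eqref{eq:A} follows from \eqref{eq:bochner}. Replace $\zeta$ by $W_f\zeta$ and use \eqref{eq:forms}. This shows that $z=\log W_f$ satisfies \eqref{eq:logsub}.

Let $X_0=(x_0,u(x_0))$ and $M'=M\cap\{|x-x_0|<2R,\ t>u(x_0)-R\}$. Cover $M'$ by $C(1+\Lambda)$ balls of radius $3R$ centered on the vertical line through $X_0$. Lemma \ref{lem:density} and \eqref{eq:log} give
\[
\int_{M'}(1+R|\na z|)\le C(1+\Lambda)v .
\]
Now test \eqref{eq:H} with $\eta(x)\,z_+\min\{(u-u(x_0)+R)_+,2R\}$, where $\eta$ is a cutoff function in $B^n_{2R}(x_0)$ equal to $1$ on $B^n_R(x_0)$. We have $b\cdot Du\ge W_f-C$, $z_+\le W_f$ and $|Dz|\le CW_f|\na z|$. Therefore
\[
\int_{M\cap B_R}z_+\le C\int_{M'}(1+R|\na z|)\le C(1+\Lambda)v .
\]
By Chebyshev's inequality, Lemma \ref{lem:DG} applies to $z-k$ for some $k\le C(1+\Lambda)$.
\end{proof}

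\subsection{Solvability of the mixed boundary problem}

We use the following standard fact \cite{LT86,Lie13}. For a quasilinear elliptic equation in divergence form with smooth data and conormal boundary condition, a Lipschitz bound on a weak solution gives local bounds on all derivatives, in the interior and up to smooth parts of the boundary.

For $w\in BV(\cD)$ put $J(w)=\int_\cD f(Dw)$, where the singular part of $Dw$ contributes $F(-D^sw,0)$. If $\cD$ is connected and $u\in C^1\cap W^{1,1}(\cD)$, then \eqref{eq:fenchel} gives
\begin{equation}\label{eq:strict}
J(w)\ge J(u)+\int_\cD Df(Du)\cdot D(w-u),\quad\text{with equality only if $w-u$ is constant.}
\end{equation}

\begin{proposition}\label{prop:mixed}
Let $U\Subset U'$ be open balls centered in $\Om$, let $\cD=\Om\cap U'$, and let $\phi\in C^\infty\cap W^{1,1}\cap L^\infty(\cD)$. Among bounded $w\in BV(\cD)$ with $w=\phi$ on $\cD\setminus U$, the functional $J$ has a minimizer $u$ with the following properties.
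\begin{enumerate}
\item It is smooth in $\Om\cap U$ and locally Lipschitz on $\overline\Om\cap U$, and $Du\in W^{1,2}(\Om\cap U'')$ for every ball $U''\Subset U$.
\item It satisfies \eqref{eq:weak} and \eqref{eq:A} for test functions supported in $U$, and \eqref{eq:grad} whenever $B^n_r(x)\subset U$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1. A penalized problem.} Let $\cD'$ be a smooth bounded convex domain, and let $\kappa>0$ and $\psi$ be smooth on $\overline{\cD'}$. We claim that
\[
\dv Df(Dw)=\kappa(w-\psi)\ \text{ in }\cD',\qquad Df(Dw)\cdot\bar N=0\ \text{ on }\p\cD'
\]
has a smooth solution. Comparison with $\ell\pm\text{const}$ gives $|w-\ell|\le\sup|\psi-\ell|$ for any smooth solution. By \eqref{eq:bochner}, we then have $\dv(aDW_f)\ge\kappa W_f-C'$, with $C'$ depending on the data. Testing with $(W_f-k)_+$ gives $W_f\le C'/\min\kappa$. All higher derivatives are then bounded, and the linearized problem is invertible because $\kappa>0$. The claim follows by the method of continuity, deforming $\psi$ linearly to $\ell$, for which $w=\ell$ is a solution.

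\smallskip\noindent{\bf Step 2. Passing to the limit.} Let $\cD_j\Subset\cD$ be smooth convex domains increasing to $\cD$. Let $\chi$ be smooth, zero on $\overline U$ and positive elsewhere. Step 1 gives uniformly bounded solutions $u_j$ of
\[
\dv Df(Du_j)=j\chi\,(u_j-\phi)+j^{-1}(u_j-\ell)\quad\text{in }\cD_j
\]
with the free boundary condition. By convexity, $u_j$ minimizes the associated energy. So every competitor $w$ satisfies
\[
\int_{\cD_j}f(Du_j)+\frac j2\,\chi\,(u_j-\phi)^2\le J(w)+O(1/j).
\]
A subsequence thus converges in $L^1_{\rm loc}(\cD)$ to a minimizer $u$.

Fix a ball $U''\Subset U$. Lemma \ref{lem:apriori} bounds $Du_j$ uniformly on $\cD_j\cap U''$ for large $j$. So the convergence is uniform on these convex sets and smooth in the interior, and \eqref{eq:weak} and \eqref{eq:grad} pass to the limit. By \eqref{eq:log} and \eqref{eq:A}, the integrals of $|Df(Du_j)\,D^2u_j|^2$ and of $|D^2u_j|^2$ over $\cD_j\cap U''$ are bounded. Weak convergence and Fatou's lemma give \eqref{eq:A} for $u$.
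\end{proof}

\begin{corollary}\label{cor:reg}
Every solution $u$ of \eqref{eq:main} is locally Lipschitz on $\overline\Om$, satisfies \eqref{eq:grad}, and has $Du\in W^{1,2}_{\rm loc}(\overline\Om)$. If $\zeta\in W^{1,2}(\Om)$ has bounded support, then \eqref{eq:A} holds when $\zeta\ge0$, and
\begin{equation}\label{eq:B}
\int_\Om a\big(D(e'\cdot Du),D\zeta\big)=0\qquad\text{for all }e'\in\cC\cap-\cC .
\end{equation}
\end{corollary}

\begin{proof}
By interior regularity and Lemma \ref{lem:density}, we may take $\phi=u$ in Proposition \ref{prop:mixed}, for arbitrarily large balls. By \eqref{eq:weak} and \eqref{eq:strict}, the resulting minimizer differs from $u$ by a constant. Inequality \eqref{eq:A} extends to $W^{1,2}$ by approximation. Finally, $u(\cdot+\lambda e')$ is also a solution on $\Om$, and differentiating \eqref{eq:weak} in $\lambda$ gives \eqref{eq:B}.
\end{proof}

\section{The Liouville theorem}\label{sec:liouville}

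In this section and the next, $u$ is a solution of \eqref{eq:main} with $0\in\Om$ and $u(0)=0$. Balls are centered at the origin unless indicated, and $\Om_r=\Om_r(0)$, $v(r)=v_0(r)$. The use of De Giorgi's iteration for a tilt function in the next proof is inspired by Bellettini \cite{Bel25}.

\begin{proposition}\label{prop:tilt}
Let $\nu_0$ be a unit vector with $\bar DF(\nu_0)\in\cL$. Suppose there are $R_j\to\infty$ such that
\[
\big|\{|\nu-\nu_0|>\ep\}\cap M\cap B_{R_j}\big|=o(v(R_j))\qquad\text{for every }\ep>0.
\]
Then $\nu\equiv\nu_0$.
\end{proposition}

\begin{proof}
Put $e=\bar DF(\nu_0)$ and $\phi=e\cdot\nu/F(\nu)$. By \eqref{eq:fenchel}, $\phi\le1$, with equality only where $\nu=\nu_0$. By \eqref{eq:B}, the function $W_f\phi=e\cdot(-Du,1)$ solves the linearized equation.

For $\kappa\in[\frac12,1]$ let $\Psi=W_f(\kappa-\phi)_+$. Test \eqref{eq:A} and \eqref{eq:B} with $\zeta=\Psi\,\eta^2(x,u(x))$ and combine them to get
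\[
\int_\Om\eta^2a(D\Psi,D\Psi)+2\eta\Psi\,a(D\Psi,D\eta)+\kappa Q\Psi\eta^2\le0 .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:forms},
\[
\int_M|h|^2(\kappa-\phi)_+\,\eta^2\le C\int_{M\cap\{\phi<\kappa\}}|\bar D\eta|^2 .
\]
Also $|\na\phi|\le C|h|$. So for $0<\ep<\frac14$, the function $w=(1-\ep-\phi)/\ep$ satisfies \eqref{eq:DG} with $\Gamma=C\ep^{-3}$. By assumption, Lemma \ref{lem:DG} applies in $B_{R_j}$ for large $j$. Hence $\phi\ge1-2\ep$ on $M$, and we let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
By Corollary \ref{cor:reg}, only the last assertion remains. Its hypothesis and \eqref{eq:grad} give $S=\sup W_f<\infty$. Constants in this proof may depend on $S$. We argue as for harmonic functions of linear growth \cite{CCM95}.

\smallskip\noindent{\bf Step 1. We show that $R\fint_{\Om_R}|D^2u|\to0$ as $R\to\infty$.}
For small $\ep>0$ put $\theta=S-W_f+\ep$ and $w=-\log\theta$. Replacing $\zeta$ by $\zeta/\theta$ in \eqref{eq:A} gives
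\[
\int_\Om a(Dw,D\zeta)+\zeta\,\big(a(Dw,Dw)+Q/\theta\big)\le0 .
\]
Thus $w$ satisfies \eqref{eq:logsub}, and the choice $\zeta=\eta^2(x)$ gives
\begin{equation}\label{eq:hess}
R^2\fint_{\Om_R}\big(|Dw|^2+|D^2u|^2/\theta\big)\le C .
\end{equation}
Let $w_R$ be a median of $w$ on $\Om_R$. By \eqref{eq:SP}, $\fint_{\Om_R}|w-w_R|\le C$. Chebyshev's inequality and Lemma \ref{lem:DG} then give $w\le w_R+C$ on $M\cap B_{R/2}$. For large $R$ this ball contains a point where $\theta<2\ep$, so $w_R\ge|\log\ep|-C$. Consequently $\{\theta>\sqrt\ep\}$ fills a fraction at most $C/|\log\ep|$ of $\Om_R$. By \eqref{eq:hess},
\[
\limsup_{R\to\infty}\Big(R\fint_{\Om_R}|D^2u|\Big)^2\le C\limsup_{R\to\infty}\fint_{\Om_R}\theta\le C\Big(\sqrt\ep+\frac1{|\log\ep|}\Big).
\]
Let $\ep\to0$.

\smallskip\noindent{\bf Step 2. Conclusion.}
By Step 1, \eqref{eq:SP} and \eqref{eq:doubling}, there are $R_j\to\infty$ and $p\in\R^n$ such that $\fint_{\Om_{\lambda R_j}}|Du-p|\to0$ for every $\lambda\ge1$. Let $\mu_j$ be Lebesgue measure on $\Om/R_j$, normalized by $\mu_j(B^n_1)=1$. By \eqref{eq:doubling}, a subsequence converges to a Radon measure $\mu\ne0$, which is supported in $\cC$.

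Passing to the limit in \eqref{eq:weak} gives $\int Df(p)\cdot D\zeta\,d\mu=0$ for all $\zeta\in C^1_c(\R^n)$. So $\mu$ is invariant under translations in the direction $Df(p)$, and hence $\pm Df(p)\in\cC$. Proposition \ref{prop:tilt} now applies with $\nu_0=(-p,1)/\sqrt{1+|p|^2}$.
\end{proof}

\section{Proof of the Bernstein theorem}\label{sec:bernstein}

Define the signed anisotropic distance on $\overline K$ by
\[
d(X)=\begin{cases}\phantom{-}\min_{Y\in\overline M}F^o(X-Y)&\text{if }t\ge u(x),\\[1mm]-\min_{Y\in\overline M}F^o(Y-X)&\text{if }t\le u(x).\end{cases}
\]
A segment in $\overline K$ joining the two sides of $\overline M$ meets $\overline M$. So the minima may equally be taken over $\overline E$ and $\overline{K\setminus E}$, respectively. It follows that
\begin{equation}\label{eq:dlip}
d(X)-d(X')\le F^o(X-X'),\qquad d(x,t)\text{ is non-decreasing in }t.
\end{equation}
For $Y\in M$ put
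\[
\tau^\pm(Y)=\sup\{s\ge0:\ Y\pm s\nu_F(Y)\in K,\ d(Y\pm s\nu_F(Y))=\pm s\},\qquad\tau=\min\{\tau^+,\tau^-\}.
\]
By \eqref{eq:dlip}, the admissible values of $s$ form an interval. We first show that nearest points never lie on $\p K$.

\begin{lemma}\label{lem:foot}
If $X\in K$ and $d(X)=s>0$, then $X=Y+s\nu_F(Y)$ for some $Y\in M$ with $\tau^+(Y)\ge s$.
\end{lemma}

\begin{proof}
Let $Y=(y,u(y))\in\overline M$ realize $d(X)$, and put $\xi=\bar DF^o(X-Y)$. Then $X-Y=s\bar DF(\xi)$. The Wulff ball $\{P:F^o(X-P)<s\}$ is disjoint from $\overline E$ and has inner normal $\xi$ at $Y$. If $y\in\Om$, then $\xi$ is a positive multiple of $\nu(Y)$ and we are done.

Suppose $y\in\p\Om$. Since $u$ is locally Lipschitz, the vector $(x-y,-A)$ points from $Y$ into $\overline E$ for large $A$. Thus $\xi\cdot(x-y,-A)\le0<\xi\cdot(X-Y)$, which forces $\xi_{n+1}>0$. So near $Y$ the Wulff ball is the region above the graph of a smooth function $\psi$. It satisfies
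\[
\psi\ge u,\qquad\psi(y)=u(y),\qquad Df(D\psi(y))=(y-x)/s .
\]
Because $x$ is an interior point of the convex set $\Om$, we have $(y'-x)\cdot\bar N(y')\ge\dist(x,\p\Om)>0$ for a.e.\ $y'\in\p\Om$.

Let $l$ be an affine function with $l>0$ in $\Om$ and $l(y)=0$. Put $\tilde\psi=\psi+|\cdot-y|^2+\delta l-\Lambda l^2$, first choosing $\delta>0$ small and then $\Lambda$ large. In a small neighborhood of $y$,
\[
\tilde\psi\ge u+|\cdot-y|^2\ \text{ and }\ \dv Df(D\tilde\psi)<0\ \text{ in }\Om,\qquad Df(D\tilde\psi)\cdot\bar N>0\ \text{ a.e.\ on }\p\Om .
\]
For small $\ep>0$, the function $\zeta=(u-\tilde\psi+\ep)_+$ is non-zero and is supported in this neighborhood. The divergence theorem and \eqref{eq:weak} give $\int_\Om(Df(Du)-Df(D\tilde\psi))\cdot D\zeta<0$. This contradicts the monotonicity of $Df$.
\end{proof}

The next estimate combines the calibration with a Jacobian bound of Heintze--Karcher type \cite{HK78}. Put $C_0=1+2\max|\bar DF|$.

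\begin{lemma}\label{lem:reach}
Let $A\subset M$ be a Borel set and $s>0$. If $\eta\in C^1_c(\R^{n+1})$ equals $1$ on the $C_0s$-neighborhood of $A$, then
\[
|A\cap\{\tau<s\}|\le Cs^2\int_M\ \sup_{B_{C_0s}(Y)}|\bar D\eta|^2\,d\cH^n(Y).
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $\tau^+$. The map $(Y,\lambda)\mapsto Y_\lambda=Y+\lambda\nu_F(Y)$ has Jacobian $F(\nu)\prod_i(1+\lambda\kappa_i)$. Here the $\kappa_i$ are the eigenvalues of $d\nu_F=\bar D^2F(\nu)h$. They are real, and their sum is zero by the equation.

For $0<\lambda<\tau^+(Y)$, the function $F^o(Y_\lambda-\cdot)$ on $M$ has a minimum at $Y$. Its Hessian there is
\[
\frac1{\lambda F(\nu)}\Big[\big(\bar D^2F(\nu)|_{T_YM}\big)^{-1}+\lambda h\Big].
\]
Hence $1+\lambda\kappa_i\ge0$, and $\prod_i(1+\lambda\kappa_i)\le1$ by the arithmetic-geometric mean inequality. Lemma \ref{lem:foot} and the area formula give
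\begin{equation}\label{eq:HK}
\int_{K\setminus E}g\le\int_MF(\nu)\int_0^{\tau^+(Y)}g(Y_\lambda)\,d\lambda\,d\cH^n(Y)\qquad\text{for Borel }g\ge0 .
\end{equation}
At these points $Y_\lambda$, \eqref{eq:dlip} pinches $d$ between two smooth functions. So $d$ is differentiable there, with $\bar Dd=\nu(Y)/F(\nu(Y))$.

Let $w=\eta^2(1-d/2s)_+$ and $\lambda_*=\min\{\tau^+,2s\}$. For $0<\lambda<\lambda_*$ we have
\[
-\bar Dw(Y_\lambda)=\frac{\eta^2}{2s}\,\bar Dd-2\eta\Big(1-\frac\lambda{2s}\Big)\bar D\eta .
\]
So \eqref{eq:taylor} yields $F(-\bar Dw(Y_\lambda))\le-\frac d{d\lambda}w(Y_\lambda)+Cs|\bar D\eta(Y_\lambda)|^2$. Apply the calibration to $w\chi_{K\setminus E}$, and then use \eqref{eq:fenchel} and \eqref{eq:HK}:
\begin{align*}
\int_M\eta^2F(\nu)&=-\int_{K\setminus E}Z\cdot\bar Dw\le\int_{K\setminus E}F(-\bar Dw)\\
&\le\int_MF(\nu)\big[\eta^2(Y)-w(Y_{\lambda_*})\big]+Cs^2\int_M\sup_{B_{C_0s}(Y)}|\bar D\eta|^2 .
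\end{align*}
The terms with $\eta^2$ cancel. Since $w\ge0$, and $w(Y_{\lambda_*})\ge1/2$ on $A\cap\{\tau^+<s\}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:sandwich}
Suppose there are $r_j\ge1$, numbers $s_j$ with $s_j/r_j\to\infty$, and points $Y_j^\pm=(y_j^\pm,t_j^\pm)\in M$ such that
\[
|y_j^\pm|\le2r_j,\qquad t_j^-\le0\le t_j^+,\qquad\tau(Y_j^\pm)\ge s_j .
\]
Then $u$ is affine.
\end{lemma}

\begin{proof}
Pass to a subsequence with $\nu(Y_j^\pm)\to\nu^\pm$. For each choice of sign, both points $Y_j^\pm+s_j\nu_F$ and $Y_j^\pm-s_j\nu_F$ lie in $\overline K$. Dividing their horizontal parts by $s_j$, we find $\bar DF(\nu^\pm)\in\cL$.

If $\tau(Y)\ge s$ and $X\in\overline K$, then \eqref{eq:dlip} gives
\[
s-F^o(Y+s\nu_F-X)\le d(X)\le F^o(X-Y+s\nu_F)-s .
\]
By \eqref{eq:taylor} for $F^o$, it follows that
\begin{equation}\label{eq:dlin}
\Big|d(X)-\frac{\nu(Y)\cdot(X-Y)}{F(\nu(Y))}\Big|\le\frac{C|X-Y|^2}s .
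\end{equation}
Put $R_j=\sqrt{r_js_j}$ and $l^\pm(X)=\nu^\pm\cdot X/F(\nu^\pm)$. Since $d$ is monotone in $t$, its value at $X$ lies between its values at $X+t_j^-e_{n+1}$ and $X+t_j^+e_{n+1}$. Applying \eqref{eq:dlin} at these two points, we get
\begin{equation}\label{eq:sandwich}
l^--o(R_j)\le d\le l^++o(R_j)\qquad\text{uniformly on }\overline K\cap B_{C_0R_j}.
\end{equation}
The point $R_j\bar DF(\nu^-)$ lies in $K$. Evaluating \eqref{eq:sandwich} there gives $F(\nu^+)\le\nu^+\cdot\bar DF(\nu^-)$. By \eqref{eq:fenchel}, $\nu^+=\nu^-=:\nu_0$.

Fix $\theta\in(0,1)$, and let $Y\in M\cap B_{R_j}$ have $\tau(Y)\ge\theta R_j$. By \eqref{eq:sandwich},
\[
\theta R_j=d(Y+\theta R_j\nu_F)-d(Y)=\theta R_j\,\frac{\nu_0\cdot\bar DF(\nu(Y))}{F(\nu_0)}+o(R_j).
\]
So $\nu(Y)\to\nu_0$ uniformly over such points. By Lemmas \ref{lem:reach} and \ref{lem:density}, the rest of $M\cap B_{R_j}$ has measure at most $C\theta^2v(R_j)$. As $\theta$ is arbitrary, Proposition \ref{prop:tilt} applies.
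\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:3d}]
Let $u$ be non-affine. By Theorem \ref{thm:liouville} and symmetry,
\begin{equation}\label{eq:superlinear}
r^{-1}\sup_{\Om_r}u\to\infty,\qquad r^{-1}\inf_{\Om_r}u\to-\infty\qquad\text{as }r\to\infty .
\end{equation}
Put $g(r)=v(r)/r^3$.

\smallskip\noindent{\bf Step 1. There are $N$ and $r_0$ such that $\max_{1\le i\le N}g(2^ir)\ge2g(r)$ for all $r\ge r_0$.}

Suppose not. By \eqref{eq:superlinear}, for each $N$ we can choose $r\ge1$ such that, with $T=2^Nr$,
\[
g(2^ir)<2g(r)\ \ (0\le i\le N),\qquad\sup_{\Om_r}u>T,\qquad\inf_{\Om_r}u<-T .
\]
Let $A^\pm=M\cap\{|x|<2r,\ 0<\pm t<T\}$. The function $u$ takes every value in $[-T,T]$ on $\Om_r$. Apply Lemma \ref{lem:density} to disjoint balls of radius $r$ centered on $M$ at heights $\pm r,\pm3r,\dots$. This gives
\begin{equation}\label{eq:tube-lower}
|A^\pm|\ge c\,T\,v(r)/r=c\,Tr^2g(r).
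\end{equation}
Covering by balls of radius $2\rho$ gives, in the other direction,
\begin{equation}\label{eq:tube-upper}
|M\cap\{|x|<\rho,\ |t|<4T\}|\le CT\,v(\rho)/\rho\le CT\rho^2g(r)\qquad(r\le\rho\le T).
\end{equation}

Let $\eta(x,t)=\lambda(|x|)\chi(t/T)$. Here $\chi\in C^1_c((-3,3))$ equals $1$ on $[-2,2]$, and $\lambda$ is a logarithmic cutoff:
\[
\lambda=1\text{ on }[0,2^{N/3}r],\qquad\lambda=0\text{ on }[2^{2N/3}r,\infty),\qquad|\lambda'(\rho)|\le\frac C{N\rho}.
\]
Put $s=N^{1/3}r$. For large $N$, $\eta=1$ on the $C_0s$-neighborhood of $A^\pm$. Summing \eqref{eq:tube-upper} over dyadic shells gives
\[
\int_M\sup_{B_{C_0s}(Y)}|\bar D\eta|^2\le CTg(r)\big(N^{-1}+4^{-N/3}\big).
\]
Lemma \ref{lem:reach} and \eqref{eq:tube-lower} then yield $|A^\pm\cap\{\tau<s\}|\le CN^{-1/3}|A^\pm|$. So for large $N$, both $A^+$ and $A^-$ contain a point with $\tau\ge N^{1/3}r$. Lemma \ref{lem:sandwich} makes $u$ affine, a contradiction.

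\smallskip\noindent{\bf Step 2. Conclusion.}
Let $R\ge r\ge r_0$. Step 1 gives radii $r=\rho_0<\rho_1<\dots$ with $2\rho_j\le\rho_{j+1}\le2^N\rho_j$ and $g(\rho_j)\ge2^jg(r)$. If $\rho_j\le R<\rho_{j+1}$, then $g(R)\ge2^{-3N}g(\rho_j)$ and $2^{j+1}\ge(R/r)^{1/N}$. This proves \eqref{eq:growth} with $\ep=1/N$. The range $1\le r\le r_0$ follows by decreasing $c$. For $n=3$, \eqref{eq:growth} contradicts $v(R)\le CR^3$.
\end{proof}

\section{Optimality of the exponent}\label{sec:example}

In this section $n=4$ and $F(\xi)=|\xi|$. The constants $c,C$ are absolute, because all earlier estimates are uniform over convex domains.

\subsection{The domain and a barrier}

Let $m\ge2$ be even and $\sigma=1/(8m)$. Let $0<\gamma\le\sigma$, to be fixed later, and put $\delta=\gamma\sigma/2$. Define
\begin{gather*}
\rho=\big(1+x_1^2+x_2^2+x_3^2+x_4^2/m\big)^{1/2},\qquad\Phi=x_2-x_4^m-\delta\rho,\qquad\Om=\{\Phi>0\},\\
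s=\rho+\sigma x_2,\qquad\psi=x_1s^\gamma .
\end{gather*}
The domain $\Om$ is smooth, strictly convex and symmetric in $x_1$. It contains the point $o=e_2$ and contains no line, and $\pm e_1+e_2\in\cC$. In $\Om$ we have $|x_4|\le x_2^{1/m}$, so $|\Om\cap B^4_R|=O(R^{3+1/m})$. Also $\rho\le s\le(1+\sigma)\rho$ in $\Om$. We regard these functions as functions on $K$.

\begin{lemma}\label{lem:barrier}
For every hyperplane $\Pi\subset\R^5$ we have $\tr_\Pi\bar D^2(\psi^2)\ge0$ in $K$. On $\p\Om\cap\{x_1>0\}$ we have $D\psi\cdot\bar N\le0\le e_1\cdot\bar N$. For $\lambda>0$, the function $\lambda\psi$ is a subsolution of the minimal surface equation in $\Om\cap\{x_1>0\}$.
\end{lemma}

\begin{proof}
Let $B=\operatorname{diag}(1,1,1,1/m,0)$. Then $\bar D^2\rho=(B-\bar D\rho\otimes\bar D\rho)/\rho$, $|\bar D\rho|\le1$ and $\tr_\Pi B\ge2+1/m$. So $k=\gamma\log s$ satisfies
\[
\tr_\Pi\bar D^2k\ge\gamma\,\frac{1+1/m-(1+\sigma)^2}{s^2}\ge\frac\gamma{2ms^2}\ge2|Dk|^2 .
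\]
Since $\psi^2=x_1^2e^{2k}$, we get $\tr_\Pi\bar D^2(\psi^2)\ge2e^{2k}|(e_1+2x_1Dk)^\Pi|^2\ge0$, where the superscript denotes projection onto $\Pi$.

The normal $\bar N$ is a negative multiple of $D\Phi$, and $\Phi_1=-\delta x_1/\rho$. On $\p\Om$ we have $D\Phi\cdot D\rho=\delta(1-|D\rho|^2)\ge0$ and $\Phi_2\ge1-\delta$. For $x_1>0$ this gives
\[
D\Phi\cdot D\psi\ge\frac\psi\rho\Big(-\delta+\gamma\sigma\,\frac{1-\delta}{1+\sigma}\Big)\ge0 .
\]

Finally, $\Delta\psi=e^k[2k_1+x_1(\Delta k+|Dk|^2)]\ge0$ for $x_1>0$. The first assertion with $\Pi=(D\psi)^\perp\times\R$ gives $\tr_{(D\psi)^\perp}D^2\psi\ge0$. The minimal surface operator applied to $\lambda\psi$ is a non-negative combination of these two quantities.
\end{proof}

\subsection{Approximating solutions}

For $S\ge200$ and $T\ge0$, apply Proposition \ref{prop:mixed} with $U=B^4_S(o)$, $U'=B^4_{2S}(o)$ and $\phi=Tx_1$. By strict convexity, two minimizers that are locally Lipschitz in $\Om\cap U$ differ by a constant there. Taking the odd part in $x_1$ therefore gives a unique odd minimizer $u=u_{S,T}$ of this kind. It has the properties listed in the proposition, and it is smooth up to $\p\Om\cap U$. We claim that
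\begin{equation}\label{eq:pinch}
T(4S)^{-\gamma}\psi\le u\le Tx_1\qquad\text{in }\cD^+=\Om\cap U'\cap\{x_1>0\}.
\end{equation}

Put $\underline u=T(4S)^{-\gamma}\psi$. Since $s\le4S$ in $\cD^+$, we have $\underline u\le Tx_1$ there. So $\zeta=(\underline u-u)_+$ vanishes outside $U$, and it also vanishes on $\{x_1=0\}$. With $J$ taken over $\cD^+$, minimality gives $J(u+\zeta)\ge J(u)$. The inequality $J(\max\{u,\underline u\})+J(\min\{u,\underline u\})\le J(u)+J(\underline u)$ then gives $J(\underline u-\zeta)\le J(\underline u)$. On the other hand, $\int Df(D\underline u)\cdot D\zeta\le0$ by Lemma \ref{lem:barrier}. So \eqref{eq:strict} forces $\zeta=0$. The upper bound follows in the same way from $e_1\cdot\bar N\ge0$.

By \eqref{eq:pinch}, \eqref{eq:grad}, lower semicontinuity and uniqueness, $u_{S,T}$ depends continuously on $T$, locally uniformly on $\overline\Om\cap U$.

We call $\varphi$ \emph{superharmonic} on a part of $M$ if $\int_M\na\varphi\cdot\na\zeta\ge0$ for all test functions $\zeta\ge0$ there, including those that do not vanish on $\p K$. The outer conormal of $M$ is $\bar N$. By Lemma \ref{lem:barrier}, $\psi_+^2$ is subharmonic on $M$, and $x_1$ is superharmonic where it is positive.

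\begin{lemma}\label{lem:harnack}
For each $\theta>0$ there are $\ep_1,c_1>0$, depending only on $\theta$, with the following property. Let $P=(o,t_0)$, $8R\le S$ and $v=v_o(R)$. Assume that within $\cD=K\cap B_{2R}(P)$, the set $E$ contains $\{x_1>\ep_1R\}$ and misses $\{x_1<-\ep_1R\}$. If $\varphi\ge0$ is Lipschitz and superharmonic on $M\cap B_{4R}(P)$ and $|\{\varphi\ge1\}\cap B_R(P)|\ge\theta v$, then $\varphi\ge c_1$ on $M\cap B_{R/2}(P)$.
\end{lemma}

\begin{proof}
We may assume $\inf\varphi>0$. Then $w=-\log\varphi$ satisfies \eqref{eq:logsub}, so $\int_{M\cap\cD}|\na w|\le Cv/R$. Given $\Lambda\ge1$, the coarea formula gives $k\in(0,\Lambda)$ such that $A=\{w>k\}$ has $R\Per(A;\cD)\le Cv/\Lambda$. Take $g$ from Lemma \ref{lem:fill}.

The convex sets $\cD_\pm=\cD\cap\{\pm x_1>\ep_1R\}$ do not meet $M$. Hence $|\bar Dg|(\cD_\pm)\le Cv/\Lambda$, while $|\bar Dg|(\cD)\le Cv$. The convex body $\cD$ is symmetric in $x_1$ and has width at least $R$ in that direction. So the slab between $\cD_+$ and $\cD_-$ fills a fraction at most $C\ep_1$ of $\cD$.

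Normalize $g$ to have median $0$ on $\cD_-$, and let $j\in\mathbb Z$ be a median on $\cD_+$. By \eqref{eq:SP} on $\cD$, we have $|j|\le C$ and $\fint_\cD|g|^{5/4}\le C$. By \eqref{eq:SP} on $\cD_\pm$ and H\"older's inequality on the slab,
\[
\fint_\cD|g-j\chi_E|\le C\omega,\qquad\omega=\Lambda^{-1}+\ep_1^{1/5}.
\]
Apply the calibration to $\eta(g-j\chi_E)$, with $\eta$ a cutoff function in $B_{2R}(P)$ equal to $1$ on $B_R(P)$. We obtain
\[
\Big|\int_A\eta-j\int_M\eta\Big|\le C\omega v .
\]
If $j\ge1$, then $\theta v\le\int_{M\setminus A}\eta\le C\omega v$, which is false for small $\omega$. So $j\le0$ and $|A\cap B_R(P)|\le C\omega v$. For small $\omega$, Lemma \ref{lem:DG} gives $w\le\Lambda+1$ on $M\cap B_{R/2}(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix an even $m>1/\ep$, and put $O=(o,0)\in M$. Let $\ep_0\in(0,\frac16)$ be a small absolute constant, determined by Steps 2 and 3.

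\smallskip\noindent{\bf Step 1. Normalization.} Consider
\[
\Theta(T)=\max\Big\{\frac{\psi(x)}{(1+|X-O|)^{1+\gamma}}:\ X=(x,u_{S,T}(x)),\ x\in\overline\Om,\ |x-o|\le\frac S2\Big\}.
\]
This function is continuous. The point $x=o+e_1+e_2$ shows that $\Theta(0)>1/6$, and \eqref{eq:pinch} gives $\Theta(T)\le(4S)^\gamma/T$. Choose $T$ with $\Theta(T)=\ep_0$. Let $X_*=(x_*,u(x_*))$ be a maximum point, and put $R_*=1+|X_*-O|$.

Let $\cG(R)=\sup_{M\cap B_R(O)}\psi$, which equals $\sup_{M\cap B_R(O)}|\psi|$ by oddness. Since $|x_1|^{1+\gamma}\le|\psi|$, for $1\le R\le S/2$ we have
\begin{equation}\label{eq:flat}
\cG(R)\le4\ep_0R^{1+\gamma},\qquad M\cap B_R(O)\subset\{|x_1|\le2\sqrt{\ep_0}\,R\}.
\end{equation}
The part of $K\cap B_R(O)$ where $x_1>2\sqrt{\ep_0}R$ is convex, misses $M$, and contains points with $t<0$. By \eqref{eq:pinch} it lies in $E$. By oddness, the opposite part misses $E$. This will supply the flatness hypothesis of Lemma \ref{lem:harnack}.

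\smallskip\noindent{\bf Step 2. There is an absolute constant $\beta\in(0,1)$ such that}
\begin{equation}\label{eq:Ggrowth}
\cG(R)\ge c\,(R/r)^\beta\,\cG(r)\qquad(1\le r\le R\le S/2).
\end{equation}
Let $1\le R\le S/8$. The function $\varphi=1-(\psi_+/\cG(4R))^2$ is non-negative and superharmonic on $M\cap B_{4R}(O)$. By oddness it equals $1$ on half of $M\cap B_R(O)$. Lemmas \ref{lem:density} and \ref{lem:harnack} give $\cG(R/2)^2\le(1-c)\,\cG(4R)^2$, and iteration gives \eqref{eq:Ggrowth}.

Since $\beta$ does not depend on $\gamma$, we may now fix $\gamma=\min\{\beta/2,\sigma\}$.

\smallskip\noindent{\bf Step 3. If $1\le R\le S/200$ and $\cG(100R)\le10^5\cG(R)$, then}
\begin{equation}\label{eq:height}
|u|\le40R\quad\text{in }\Om_{R'}(o),\qquad R'=c\,\cG(R)R^{-\gamma}.
\end{equation}
Let $P=(o,40R)$. On $M\cap B_{32R}(P)$ we have $t>0$, and hence $x_1>0$. Choose $(x,u(x))\in M\cap B_R(O)$ with $\psi(x)\ge\cG(R)/2$. Consider the segment
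\[
(x+\lambda(e_1+e_2),\,40R),\qquad0\le\lambda\le R .
\]
It starts above $M$, and it ends in $E$ by Step 1. Since $\psi$ increases along it, $M\cap B_{3R}(P)$ contains a point where $\psi\ge\cG(R)/2$.

The function $w=16\psi^2/\cG(R)^2-1$ is at least $3$ at this point. On $M\cap B_{8R}(P)$ it is subharmonic and bounded by an absolute constant. So Caccioppoli's inequality gives \eqref{eq:DG} with an absolute $\Gamma$. Lemma \ref{lem:DG} now implies $|\{w>0\}\cap B_{8R}(P)|\ge c\,v_o(8R)$.

On this set $x_1\ge c\,\cG(R)R^{-\gamma}$, because $s\le CR$. Apply Lemma \ref{lem:harnack}, with radius $8R$, to a multiple of $x_1$. We get $x_1\ge R'$ on $M\cap B_{4R}(P)$, with $R'\le R$ as in \eqref{eq:height}. Thus $u\ne40R$ on the connected set $\Om_{R'}(o)$. As $u$ is odd and $u(o)=0$, this proves \eqref{eq:height}.

\smallskip\noindent{\bf Step 4. Along a sequence $S\to\infty$, the functions $u$ are locally uniformly bounded on $\overline\Om$.} After passing to a subsequence, one of three cases occurs.

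\emph{Case 1: $R_*>S/200$.} By \eqref{eq:pinch}, $T(4S)^{-\gamma}\ep_0R_*^{1+\gamma}\le u(x_*)\le R_*$. Hence $T\le800/\ep_0$, and $|u|\le800|x_1|/\ep_0$.

\emph{Case 2: $R_*\le S/200$ and $R_*\to\infty$.} Here $\cG(R_*)\ge\ep_0R_*^{1+\gamma}$. By \eqref{eq:flat}, Step 3 applies with $R=R_*$, so $|u|\le40R_*$ in $\Om_{c\ep_0R_*}(o)$. By \eqref{eq:grad}, $|Du|$ is bounded independently of $S$ in the ball of half this radius.

\emph{Case 3: $R_*\le R_0$ for a fixed $R_0$.} Then $\cG(R_0)\ge\ep_0$. So \eqref{eq:Ggrowth} gives $\cG(R)\ge c'R^\beta$ for $R_0\le R\le S/2$, with $c'>0$ independent of $S$. Fix $R_1\ge R_0$. Since $\cG(R)\le4R^2$, there is $I=I(R_1)$ such that, for large $S$, the hypothesis of Step 3 holds at some $R=100^iR_1$ with $0\le i\le I$. Hence $|u|\le40\cdot100^IR_1$ in $\Om_{cc'R_1^{\beta-\gamma}}(o)$. These sets exhaust $\Om$ as $R_1\to\infty$.

\smallskip\noindent{\bf Step 5. Conclusion.} By Step 4 and \eqref{eq:grad}, a subsequence converges smoothly on compact subsets of $\overline\Om$ to an odd solution $u$ of \eqref{eq:main}. On its graph, $\psi\le\ep_0(1+|X-O|)^{1+\gamma}$. Evaluating at $x=o+e_1+e_2$ shows that $u\not\equiv0$, so $u$ is not constant. A non-constant affine solution would make $\Om$ invariant under translations along its gradient. Since $\Om$ contains no line, $u$ is not affine.
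\end{proof}

\end{document}
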